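\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\assumption}[1]{\medskip\noindent{\bf Assumption (#1).}}

\title{On the accuracy of pseudospectral methods for bang-bang optimal control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper studies the Gauss and Radau pseudospectral methods for nonlinear control-affine problems with endpoint constraints and discontinuous optimal controls. The mesh need not contain the switching points and may consist of a single interval. The main result shows that the discrete problem has local minimizers which approximate the state, the adjoint function and the control with error $O(\max_k h_k/N_k)$. Here $h_k$ is the length of the $k$-th mesh interval and $N_k$ is the number of its collocation points. This order is sharp. For bang-bang controls we obtain a finer estimate, governed by the resolution near the switching points. It implies that, for analytic data, a bisection algorithm reaches accuracy $\exp(-c\sqrt\nu)$ with $\nu$ collocation points, without knowing the switching points. The proof combines strong metric sub-regularity in two metrics with estimates of the integration weights that are uniform in the polynomial degree.
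\end{abstract}

\section{Introduction}

Pseudospectral (orthogonal collocation) methods are among the most widely used direct methods in optimal control, especially in trajectory optimization, see, e.g., \cite{Garg,GPOPS}. They are routinely applied to minimum-time and minimum-fuel problems, whose optimal controls are discontinuous. To our knowledge, it has remained open whether they converge in this situation for general nonlinear systems, and at what rate. This paper answers both questions for the Gauss and Radau methods.

We consider the following problem, denoted by $\mathcal P$:
\begin{gather}
\min\ \varphi(x(0),x(T)), \label{cost}\\
\dot x=f(x,u):=f_0(x)+B(x)u,\qquad u(t)\in U,\qquad \psi(x(0),x(T))=0. \label{dyn}
\end{gather}
Here $x(t)\in\R^n$, $U\subset\R^m$, the function $\psi$ takes values in $\R^q$, and $\U$ denotes the set of measurable functions $u:[0,T]\to U$. Integral costs affine in $u$, time-dependent data and a free final time are included by adding state variables.

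The method is described in Subsection \ref{SSmethod}. The interval $[0,T]$ is divided into intervals of lengths $h_k$. On the $k$-th one the state is a polynomial of degree $N_k$ which satisfies the differential equation at $N_k$ Gauss or Radau nodes, and the control values at the nodes are the unknowns. The quantity $\delta:=\max_k h_k/N_k$ can be made small by refining the mesh, by raising the degrees, or both.

\begin{rem}
The closest error estimates are those of Hager, Rao and their co-authors \cite{HHR,Gauss,Radau}, complemented by the matrix bounds in \cite{CDHY}. For a single Gauss interval, \cite{Gauss} gives the rate $N^{3/2-s}$ if the state and the adjoint function belong to $H^s$, $s\ge2$. It assumes a free final state, a small Jacobian $f_x$, and a Hamiltonian with positive definite Hessian in $(x,u)$. The last condition fails for every affine problem, and a trajectory with corners is not in $H^2$. Kang, Gong and Ross \cite{KGR} prove convergence for discontinuous controls, without a rate, for feedback linearizable systems. The rates in \cite{Kang} concern the same class of systems and smooth solutions. Error estimates for bang-bang controls are known for schemes of fixed order, see \cite{AFS,OV,PSV}, but these do not cover a growing degree. Mesh refinement strategies for nonsmooth solutions are developed and tested in \cite{PHR,AHR,PR}. We are not aware of a convergence proof for such a strategy in the bang-bang case.
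\end{rem}

The main result, Theorem \ref{Tmain}, gives existence of discrete minimizers and an error of order $\delta$, which is $1/N$ for a single polynomial of degree $N$. No smallness of $f_x$ is needed. In the bang-bang case the discrete control is exact outside an $O(\delta)$-neighborhood of the switching points, so Gibbs oscillations do not spread into it. No sequence of meshes chosen in advance can guarantee an error of smaller order than $1/\nu$, where $\nu$ is the total number of nodes (Example \ref{Ex}). In contrast, an adaptive choice gives the error $\exp(-c\sqrt\nu)$ (Theorem \ref{Tadapt}). Singular arcs and state constraints are not treated.

The key idea comes from the analysis of model predictive control by Angelov, Dom\'inguez Corella and Veliov \cite{ADV}. They require strong sub-regularity of the optimality map in a second metric, which measures controls uniformly away from a finite set $\Gamma$, and then count the time steps close to $\Gamma$. We use this metric to control the values at individual nodes, and we count the nodes by their quadrature weights. The difficulty specific to collocation is that each state value depends on all nodes of its interval, including later ones, through weights of both signs. The use of sub-regularity to estimate discretization errors follows \cite{CDK,OV}.

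Section \ref{Sprelim} contains the assumptions and two lemmas, and Section \ref{Smain} states the main theorem. Section \ref{Sbang} verifies sub-regularity for regular bang-bang solutions and analyzes the adaptive method. The main theorem is proved in Section \ref{Sproof}.

\section{Preliminaries}\label{Sprelim}

\subsection{The optimality map}

\assumption{A1} The set $U$ is convex and compact. The functions $f_0,B,\varphi,\psi$ are of class $C^3$, and $f_0,B$ are Lipschitz continuous.

\assumption{A2} The pair $(\hat x,\hat u)$ satisfies \eqref{dyn}, and there is $\varrho>0$ such that every other such pair with $\|x-\hat x\|_\infty\le\varrho$ has a strictly larger cost. The control $\hat u$ has bounded variation and is continuous outside a finite set $\Gamma\subset[0,T]$.

\medskip
Let $M$ be the number of points of $\Gamma$. At these points we take a one-sided limit as the value of $\hat u$. For $z=(x,\lambda)\in\R^{2n}$ and $\mu\in\R^q$ put
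\[
H(z,u):=\langle\lambda,f(x,u)\rangle,\qquad \sigma(z):=B(x)^\top\lambda,\qquad
F(z,u):=\big(f(x,u),-\nabla_xH(z,u)\big).
\]
Let $\ell:=\varphi+\langle\mu,\psi\rangle$, and let $\nabla_0\ell$, $\nabla_T\ell$ be its gradients in the initial and in the final state. The boundary conditions are expressed by
\[
b(z^0,z^T,\mu):=\big(\psi,\ \lambda^0+\nabla_0\ell,\ \lambda^T-\nabla_T\ell\big),
\]
with $\psi$ and $\ell$ evaluated at $(x^0,x^T)$. For $y=(z,\mu,u)\in W^{1,1}\times\R^q\times\U$ the {\em optimality map} is
\[
\Phi(y):=\big(\dot z-F(z,u),\ \ b(z(0),z(T),\mu),\ \ \sigma(z)+N_U(u)\big),
\]
where $N_U$ is the normal cone to $U$, taken pointwise. The inclusion $0\in\Phi(y)$ is the Pontryagin system in normal form. A residual $r=(r_1,r_2,r_3)$ is measured by $\|r\|:=\|r_1\|_1+|r_2|+\|r_3\|_\infty$.

\subsection{Strong sub-regularity}

Following \cite{ADV}, define
\[
d^*(u,\hat u):=\inf\{\varepsilon>0:\ |u(t)-\hat u(t)|\le\varepsilon\ \text{ for a.e. $t$ with }\dist(t,\Gamma)>\varepsilon\}.
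\]
Clearly $\|u-\hat u\|_1\le(T+2M\operatorname{diam}U)\,d^*(u,\hat u)$.

\assumption{A3} There are $\hat z=(\hat x,\hat\lambda)$, $\hat\mu$ and $\alpha,\kappa>0$ such that $0\in\Phi(\hat z,\hat\mu,\hat u)$ and
\[
\|z-\hat z\|_\infty+|\mu-\hat\mu|+d^*(u,\hat u)\le\kappa\|r\|
\]
whenever $r\in\Phi(z,\mu,u)$, $\|r\|\le\alpha$ and $\|z-\hat z\|_\infty+|\mu-\hat\mu|+\|u-\hat u\|_1\le\alpha$.

\medskip
We write $\hat F(t):=F(\hat z(t),\hat u(t))$, which has bounded variation, and $\hat\sigma(t):=\sigma(\hat z(t))$. The finer estimate requires in addition a version of the standard growth condition for the switching function \cite{Fel,OV}.

\assumption{B1} The set $U$ is a polytope, $\Gamma\ne\emptyset$, and the values of $\hat u$ are vertices. There is $c>0$ such that
$\langle\hat\sigma(t),v-\hat u(t)\rangle\ge c\,\dist(t,\Gamma)$
for all $t\in[0,T]$ and all vertices $v\ne\hat u(t)$.

\medskip
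Unlike an estimate in $L^1$, an estimate in $d^*$ gives information at single points in time.

\begin{lem}\label{Lpoint}
Let (A1)--(A3) hold. There are $e_1,C_0>0$ with the following property. If $t\in[0,T]$ and
\[
|\zeta-\hat z(t)|\le e\le e_1,\qquad 0\in\sigma(\zeta)+N_U(v),\qquad \dist(t,\Gamma)>C_0e,
\]
then $|v-\hat u(t)|\le C_0e$. If (B1) also holds, then $v=\hat u(t)$.
\end{lem}

\begin{proof}
Let $L>0$ be a Lipschitz constant of $\sigma$ on the unit neighborhood of $\hat z([0,T])$, and take $e_1\le1$ with $Le_1<\alpha$. For small $s>0$ let $u=v$ on $J:=[t-s,t+s]\cap[0,T]$ and $u=\hat u$ elsewhere. Then
\[
r:=\big(\hat F-F(\hat z,u),\ 0,\ (\hat\sigma-\sigma(\zeta))\one_J\big)\in\Phi(\hat z,\hat\mu,u),\qquad \|r\|\le Le+O(s).
\]
By (A3), $d^*(u,\hat u)\le\kappa Le+O(s)$. If $\dist(t,\Gamma)>\kappa Le$ and $s$ is small, it follows that $|v-\hat u|\le\kappa Le+O(s)$ a.e.\ on $J$. Since $\hat u$ is continuous at $t$, letting $s\to0$ gives the first claim for any $C_0\ge\kappa L$.

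Under (B1), every vertex $v'\ne\hat u(t)$ satisfies
$\langle\sigma(\zeta),v'-\hat u(t)\rangle\ge c\,\dist(t,\Gamma)-Le\operatorname{diam}U$.
This is positive if $C_0\ge L\operatorname{diam}U/c$. Then $\hat u(t)$ is the only minimizer of $\langle\sigma(\zeta),\cdot\rangle$ on $U$.
\end{proof}

\subsection{Gauss and Radau quadrature of discontinuous functions}

Let $P_i$ be the Legendre polynomials, so that $|P_i|\le1$ on $[-1,1]$ and $(2i+1)P_i=P_{i+1}'-P_{i-1}'$. Fix $\varsigma\in\{0,1,-1\}$ and $N\ge2$. The zeros $s_1<\dots<s_N$ of $P_N-\varsigma P_{N-1}$ are the Gauss nodes if $\varsigma=0$ and the Radau nodes otherwise. The interpolatory quadrature $Q$ with these nodes has positive weights and is exact up to degree $2N-2$, see \cite{Szego}. Let $\Pi$ be the $L^2(-1,1)$-projection onto the polynomials of degree at most $N-1$. Put $\chi_t:=\one_{[-1,t]}$ and
\begin{equation}\label{St}
S_t(s):=(\Pi\chi_t)(s)=\frac{1+t}2+\frac12\sum_{i=1}^{N-1}P_i(s)\big(P_{i+1}(t)-P_{i-1}(t)\big).
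\end{equation}

\begin{lem}\label{Lkernel}
Let $t\in[-1,1]$, $|\beta|\le1$ and $S:=S_t+\beta P_{N-1}$. Then $|S|\le5$ on $[-1,1]$, and there is an absolute constant $C$ such that
\begin{align}
&\Big|Q(Sg)-\int_{-1}^tg\Big|\le C\min\Big\{\frac{\Var g}N,\ \inf_{\deg p\le N-2}\|g-p\|_\infty\Big\}, \label{K1}\\
&Q\big((S-\chi_t)^2\big)\le\frac CN,\qquad \big|Q(\one_I)-|I|\big|\le\frac CN \label{K2}
\end{align}
for every function $g$ of bounded variation and every interval $I\subset[-1,1]$ containing $-1$ or $1$.
\end{lem}

\begin{proof}
The boundedness of $S_t$ is classical, but we include a proof. Let
$W:=\sum_{i<N}(i+\frac12)P_i=\frac12(P_N+P_{N-1})'$,
and let $\xi\in\R^3$ be a unit vector with $\xi_3=s$. By the addition theorem, the mean of $P_i(\langle\xi,\eta\rangle)$ over the circle $|\eta|=1$, $\eta_3=s'$ equals $P_i(s)P_i(s')$. Hence
\[
S_t(s)=\frac1{2\pi}\int_{\{|\eta|=1,\ \eta_3\le t\}}W(\langle\xi,\eta\rangle)\,d\eta .
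\]
In spherical coordinates with pole $\xi$ we have $d\eta=da\,d\phi$, where $a=\langle\xi,\eta\rangle$. Each meridian meets the cap $\{\eta_3\le t\}$ in at most two arcs. The integral of $W$ over any subinterval of $[-1,1]$ has modulus at most $2$. Thus $|S_t|\le4$ and $|S|\le5$.

Next we use one-sided approximation, as in the Chebyshev--Markov--Stieltjes inequalities. By Selberg's construction \cite[Chapter 1]{Mont}, for every arc $A$ of $\R/2\pi\mathbb Z$ there are trigonometric polynomials $T^\pm$ of degree at most $N-1$ with $T^-\le\one_A\le T^+$ and $\int_{-\pi}^\pi(T^+-T^-)=4\pi/N$. The Fourier coefficients of $T^+-T^-\ge0$ are bounded by its mean $2/N$, so $T^+-T^-\le4$. Apply this to $A=\{\theta:\cos\theta\in I\}$ and take even parts. We obtain algebraic polynomials $p^\pm$ of degree at most $N-1$ such that
\[
p^-\le\one_I\le p^+,\qquad p^+-p^-\le4\quad\text{on }[-1,1],\qquad \int_{-1}^1(p^+-p^-)\le\frac{2\pi}N .
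\]
If $\deg p\le N-1$, then $Q$ is exact for $pp^-$ and for $p^+-p^-$. Therefore
\begin{equation}\label{onesided}
\Big|Q(p\one_I)-\int_Ip\Big|\le\|p\|_\infty\Big(Q(p^+-p^-)+\int_{-1}^1(p^+-p^-)\Big)\le\frac{4\pi}N\|p\|_\infty .
\end{equation}
With $p=1$ this is the second inequality in \eqref{K2}. Moreover,
\begin{equation}\label{L2}
\|\one_I-\Pi\one_I\|_2^2\le\|\one_I-p^-\|_2^2\le8\pi/N .
\end{equation}
Since $Q(S^2)=\int S^2$, inequality \eqref{onesided} gives $Q((S-\chi_t)^2)\le\|S-\chi_t\|_2^2+C/N$. The first inequality in \eqref{K2} now follows from \eqref{L2} and $\|P_{N-1}\|_2^2=2/(2N-1)$.

The left-hand side of \eqref{K1} vanishes for polynomials of degree at most $N-2$. Together with $|S|\le5$ this gives the second bound in \eqref{K1}. For the first one, orthogonality and \eqref{L2} yield
\[
\Big|\int_I(S-\chi_t)\Big|\le\big|\langle\one_I-\Pi\one_I,\,S_t-\chi_t\rangle\big|+\Big|\int_IP_{N-1}\Big|\le\frac{8\pi}N+\frac2{2N-1}.
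\]
By \eqref{onesided}, the left-hand side of \eqref{K1} is then at most $C/N$ for $g=\one_I$. A nondecreasing function can be written as $g=g(-1)+\int_{g(-1)}^{g(1)}\one_{\{g>a\}}\,da$, where the sets $\{g>a\}$ are intervals containing $1$. This proves the bound for monotone $g$, and the Jordan decomposition gives the general case.
\end{proof}

\section{The accuracy of the pseudospectral method}\label{Smain}

\subsection{The pseudospectral method}\label{SSmethod}

A {\em mesh} is a partition of $[0,T]$ into closed intervals $I_k$ of lengths $h_k$, together with integers $N_k\ge2$. We set $\delta_k:=h_k/N_k$ and $\delta:=\max_k\delta_k$. Each $I_k$ carries the affine images of the $N_k$ quadrature nodes, with the same $\varsigma$ for all $k$. Denote all nodes by $\tau_1<\dots<\tau_\nu$ and their scaled weights by $w_j$, and put $\tau_0:=0$, $\tau_{\nu+1}:=T$.

The discrete problem $\mathcal P^h$ is to minimize \eqref{cost} over $u_1,\dots,u_\nu\in U$ and over continuous functions $x^h$ that are polynomials of degree at most $N_k$ on each $I_k$. The constraints are $\psi(x^h(0),x^h(T))=0$ and $\dot x^h(\tau_j)=f(x^h(\tau_j),u_j)$ for $j=1,\dots,\nu$, the derivative being taken within the interval to which the node belongs.

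Let $a_j(t)$ be the integral over $[0,t]$ of the Lagrange basis polynomial of $\tau_j$, extended by zero outside its interval. With $x_j:=x^h(\tau_j)$, the collocation conditions read
\begin{equation}\label{xh}
x^h(t)=x_0+\sum_{j=1}^\nu a_j(t)f(x_j,u_j).
\end{equation}
For $1\le i,j\le\nu$ put
\[
a_{ij}:=a_j(\tau_i),\qquad a^*_{ij}:=w_j\Big(1-\frac{a_{ji}}{w_i}\Big),\qquad a_{\nu+1,j}=a^*_{\nu+1,j}:=w_j,
\]
and let $A_{ij}$ map $(x,\lambda)$ to $(a_{ij}x,a^*_{ij}\lambda)$. A {\em stationary point} is a solution $z_j=(x_j,\lambda_j)$, $u_j$, $\mu$ of
\begin{align}
&z_i=z_0+\sum_{j=1}^\nu A_{ij}F(z_j,u_j), && i=1,\dots,\nu+1,\label{D1}\\
&b(z_0,z_{\nu+1},\mu)=0,\qquad 0\in\sigma(z_j)+N_U(u_j), && j=1,\dots,\nu.\label{D2}
\end{align}
This is the Karush--Kuhn--Tucker system of $\mathcal P^h$ after the usual change of multipliers \cite{Hager,Garg}. Indeed, let $\Lambda_i$ be the multiplier of the equation $x_0+\sum_ja_{ij}f(x_j,u_j)-x_i=0$, and set $\lambda_0:=\sum_{i=1}^{\nu+1}\Lambda_i$, $\lambda_{\nu+1}:=\Lambda_{\nu+1}$ and $w_j\lambda_j:=\sum_{i=1}^{\nu+1}a_{ij}\Lambda_i$. Stationarity in $x_j$ means $\Lambda_j=w_j\nabla_xH(z_j,u_j)$, which gives the adjoint part of \eqref{D1}. Stationarity in $x_0$, $x_{\nu+1}$ and $u_j$ gives \eqref{D2}.

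To compare controls, divide $[0,T]$ into consecutive {\em cells} $J_1,\dots,J_\nu$ of lengths $w_1,\dots,w_\nu$, and define $u^h:=u_j$ on $J_j$. The nodal error of a stationary point is
\[
e:=\max_{0\le j\le\nu+1}|z_j-\hat z(\tau_j)|+|\mu-\hat\mu| .
\]

\subsection{The main theorem}

Let $E_k(g)$ be the error of best uniform approximation of $g$ on $I_k$ by polynomials of degree at most $N_k-2$. For $\gamma>0$ and $\Gamma\neq\emptyset$, the resolution of the mesh near $\Gamma$ is
\[
\delta_\Gamma:=\max_k\big(\delta_k-\gamma\,\dist(I_k,\Gamma)\big).
\]

\begin{theo}\label{Tmain}
Let Assumptions (A1)--(A3) hold. There are positive numbers $\delta_0$, $e_0$, $\gamma$ and $C$ such that the following is true for every mesh with $\delta\le\delta_0$.

(i) Problem $\mathcal P^h$ with the additional restrictions $|x_j-\hat x(\tau_j)|\le\varrho$, $j=0,\dots,\nu+1$, has a solution. Each such solution is a local minimizer of $\mathcal P^h$ and, with suitable multipliers, a stationary point with $e\le e_0$.

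(ii) Every stationary point with $e\le e_0$ satisfies
\begin{equation}\label{main}
e+\|x^h-\hat x\|_\infty+\|u^h-\hat u\|_1+d^*(u^h,\hat u)\le C\E,
\end{equation}
where
\[
\E:=\begin{cases}
\delta&\text{in general},\\[1mm]
\min\Big\{\delta,\ \ \delta_\Gamma+\displaystyle\sum_{k:\,I_k\cap\Gamma=\emptyset}h_kE_k(\hat F)\Big\}&\text{if (B1) holds}.
\end{cases}
\]
If (B1) holds, then also $u^h(t)=\hat u(t)$ whenever $\dist(t,\Gamma)>C\E$.
\end{theo}

The proof is given in Section \ref{Sproof}.

\begin{rem}[On the assumptions]
All assumptions concern the continuous problem. Sufficient conditions for (A3) with general endpoint constraints are given in Subsection \ref{SSsuff}. For a fixed initial state and a free final state, see also \cite[Section 4.2]{ADV} and \cite{OV}. The global Lipschitz condition in (A1) can be arranged by changing $f$ away from $\hat x$.
\end{rem}

\begin{rem}[On global minimizers]
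Suppose that $(\hat x,\hat u)$ is the unique global solution and that the constraint $\psi=0$ confines $x(0)$ to a bounded set. Then (A2) holds for every $\varrho$. The discrete states are uniformly bounded for small $\delta$ (see Subsection \ref{SSexist}), so the additional restrictions in (i) are void for large $\varrho$. Hence all global minimizers of $\mathcal P^h$ satisfy \eqref{main}.
\end{rem}

\begin{example}[The order one is sharp]\label{Ex}
For $\theta\in(0,1)$, minimize $x^2(1)$ subject to
\[
\dot x^1=1,\qquad \dot x^2=(x^1-\theta)u,\qquad \dot x^3=u,\qquad x(0)=0,\qquad u\in[0,1].
\]
Here $\hat\sigma(t)=t-\theta$, $\hat u=\one_{[0,\theta)}$ and $\hat x^3(1)=\theta$. Assumptions (A1), (A2) and (B1) hold with $\Gamma=\{\theta\}$, and (A3) follows from Theorem \ref{Tsuff} below.

The discrete cost is $\sum_jw_j(\tau_j-\theta)u_j$. If $\theta$ is not a node, the discrete solution is unique and $x^3_{\nu+1}=\sum_{\tau_j<\theta}w_j$. As $\theta$ varies, this sum takes at most $\nu+1$ values. The set of $\theta$ for which
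\begin{equation}\label{lower}
|x^3_{\nu+1}-\hat x^3(1)|>\frac1{8\nu}
\end{equation}
therefore has measure at least $1/2$. For any sequence of meshes, the upper limit of these sets also has measure at least $1/2$. Thus there is a fixed $\theta$ for which \eqref{lower} holds infinitely often. The left-hand side of \eqref{lower} is at most $\|u^h-\hat u\|_1$. For a single interval $\delta=1/\nu$, so the order in \eqref{main} cannot be improved for the state or for the control.
\end{example}

\section{The case of bang-bang optimal controls}\label{Sbang}

\subsection{Sufficient conditions for strong sub-regularity of the optimality map}\label{SSsuff}

Suppose that (B1) holds and that $\Gamma=\{\hat\theta_1<\dots<\hat\theta_M\}\subset(0,T)$ is the set of jumps of $\hat u$. Let $v_0,\dots,v_M$ be the successive values of $\hat u$. For $p=(x^0,\theta_1,\dots,\theta_M)$ near $\hat p=(\hat x(0),\hat\theta_1,\dots,\hat\theta_M)$, consider the trajectory that starts at $x^0$ and uses the same control values with switching points $\theta_l$. Let $\Psi(p)$ and $\mathcal L(p,\mu)$ be the values of $\psi$ and $\ell$ on this trajectory. Both functions are of class $C^2$.

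\assumption{B2} For each $l$, the vertices minimizing $\langle\hat\sigma(\hat\theta_l),\cdot\rangle$ on $U$ are exactly $v_{l-1}$ and $v_l$. The Jacobian of the map $(p,\mu)\mapsto(\nabla_p\mathcal L(p,\mu),\Psi(p))$ is nonsingular at $(\hat p,\hat\mu)$.

\medskip
The Jacobian is nonsingular if $\Psi'(\hat p)$ is surjective and $\nabla_p^2\mathcal L(\hat p,\hat\mu)$ is positive definite on its kernel. This is the standard second order sufficient condition for bang-bang controls \cite{ASZ,OM}. The reduction to the switching points used below also comes from these works.

\begin{theo}\label{Tsuff}
Let (A1), (B1) and (B2) hold, and let $0\in\Phi(\hat z,\hat\mu,\hat u)$. Then (A3) holds.
\end{theo}

\begin{proof}
Put $g_l(z):=H(z,v_l)-H(z,v_{l-1})=\langle\sigma(z),v_l-v_{l-1}\rangle$. If $v$ lies on the segment $[v_{l-1},v_l]$, then $F(z,v)-F(z,v_{l-1})$ is a multiple of the Hamiltonian vector field of $g_l$, which is orthogonal to $\nabla g_l$. Hence $\Delta_l(z):=\langle\nabla g_l(z),F(z,v)\rangle$ does not depend on such $v$. We have $g_l(\hat z(\hat\theta_l))=0$, and (B1) gives $\Delta_l(\hat z(\hat\theta_l))\le-c$.

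Let $(z,\mu,u)$ and $r$ be as in (A3). Then $u(t)$ minimizes $\langle\sigma(z(t))-r_3(t),\cdot\rangle$ on $U$ for a.e.\ $t$. By (B1) and (B2) we can choose small disjoint intervals $V_l$ centered at $\hat\theta_l$, and then $\alpha$, with the following properties. Outside these intervals $u=\hat u$. On $V_l$ we have $u(t)\in[v_{l-1},v_l]$ and $\Delta_l(z(t))\le-c/2$. The function
\[
m_l(t):=g_l(z(\hat\theta_l))+\int_{\hat\theta_l}^t\Delta_l(z(s))\,ds,\qquad t\in V_l,
\]
has derivative at most $-c/2$, and $|m_l(\hat\theta_l)|\le C\alpha$. For small $\alpha$ it therefore has a zero $\theta_l\in V_l$ with $|\theta_l-\hat\theta_l|\le C\alpha$.

Since $\dot z=F(z,u)+r_1$, the function $m_l$ differs on $V_l$ by at most $C\|r\|$ both from $g_l(z)$ and from $\langle\sigma(z)-r_3,v_l-v_{l-1}\rangle$. Consequently $|g_l(z(\theta_l))|\le C\|r\|$. Moreover, $u$ coincides with the bang-bang control $\bar u$ switching at $\theta_1,\dots,\theta_M$, except within distance $C\|r\|$ of these points.

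Let $p:=(x(0),\theta_1,\dots,\theta_M)$. Let $\bar z=(\bar x,\bar\lambda)$ solve $\dot{\bar z}=F(\bar z,\bar u)$ with $\bar x(0)=x(0)$ and $\bar\lambda(T)=\nabla_T\ell(\bar x(0),\bar x(T),\mu)$. Gr\"onwall's inequality, forward for $x$ and backward for $\lambda$, gives $\|z-\bar z\|_\infty\le C\|r\|$. The usual adjoint formulas are
\[
\nabla_{x^0}\mathcal L(p,\mu)=\bar\lambda(0)+\nabla_0\ell(\bar x(0),\bar x(T),\mu),\qquad
\partial_{\theta_l}\mathcal L(p,\mu)=-g_l(\bar z(\theta_l)).
\]
They show that $(\nabla_p\mathcal L,\Psi)$ vanishes at $(\hat p,\hat\mu)$ and has norm at most $C\|r\|$ at $(p,\mu)$. For small $\alpha$ the inverse function theorem yields $|p-\hat p|+|\mu-\hat\mu|\le C\|r\|$. Hence $\|\bar z-\hat z\|_\infty\le C\|r\|$, and $u=\hat u$ outside the $C\|r\|$-neighborhood of $\Gamma$. This is the estimate in (A3).
\end{proof}

\subsection{An adaptive mesh refinement}

Geometric grading towards a known singularity is the classical way to obtain exponential convergence in $hp$ methods \cite{GB}. Here the singularities are unknown, but Theorem \ref{Tmain} locates them accurately enough at each level.

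Fix $N$, use $N$ nodes in every interval, and put $\bar h_i:=2^{-i}T/N$. Start from the uniform mesh with $N$ intervals. For $i=0,\dots,N$ do the following.
\begin{enumerate}
\item Find a stationary point with $e\le e_0$ on the current mesh, for instance a minimizer from Theorem \ref{Tmain}(i). If $i=N$, stop.
\item Let $\Gamma_i$ consist of $0$, $T$ and the jump points of $u^h$.
\item Bisect every interval of length $\bar h_i$ whose distance from $\Gamma_i$ is at most $\bar h_i$.
\end{enumerate}

\begin{theo}\label{Tadapt}
Let (A1)--(A3) and (B1) hold. Assume that $f_0$ and $B$ are real analytic near $\hat x([0,T])$ and that $\hat u$ jumps at every point of $\Gamma\cap(0,T)$. Then for all sufficiently large $N$ the final mesh has $\nu\le(5M+11)N^2$ nodes, and the final stationary point satisfies
\[
e+\|x^h-\hat x\|_\infty+\|u^h-\hat u\|_1+d^*(u^h,\hat u)\le C2^{-N}\le C\exp(-c_1\sqrt\nu),
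\]
where $C$ and $c_1>0$ do not depend on $N$.
\end{theo}

\begin{proof}
All the meshes have $\delta\le T/N^2\le\delta_0$ for large $N$. On each arc between points of $\Gamma$, the function $\hat z$ solves an analytic differential equation, so it extends analytically to the closed arc. By Taylor's formula there is a constant $K$ such that $E_k(\hat F)\le K(KT/N)^{N-1}$ whenever $I_k\cap\Gamma=\emptyset$. For large $N$, the sum in the definition of $\E$ is thus at most $\bar h_N/N$ at every step.

We prove by induction that each interval $I$ of the $i$-th mesh satisfies
\begin{equation}\label{graded}
|I|=\bar h_i\qquad\text{or}\qquad \bar h_i<|I|\le2\dist(I,\Gamma).
\end{equation}
This is clear for $i=0$. If it holds for $i$ and $N\ge2/\gamma$, then $\delta_\Gamma\le\bar h_i/N$, and so $\E\le2\bar h_i/N$. For $N$ large, independently of $i$, Theorem \ref{Tmain} gives $u^h=\hat u$ at distance greater than $\bar h_i/4$ from $\Gamma$. We may also assume that distinct points of $\Gamma\cup\{0,T\}$ are more than $\bar h_0$ apart. Then every point of $\Gamma$ is within $\bar h_i/2$ of $\Gamma_i$, and every point of $\Gamma_i$ is within $\bar h_i/2$ of $\Gamma\cup\{0,T\}$.

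An interval of length $\bar h_i$ that is not bisected therefore has distance at least $\bar h_i/2$ from $\Gamma$. This proves \eqref{graded} for $i+1$. A bisected interval has distance at most $3\bar h_i/2$ from $\Gamma\cup\{0,T\}$, so at most $5(M+2)$ intervals are bisected at each step. The final mesh has at most $(5M+11)N$ intervals, and \eqref{main} applies with $\E\le2\bar h_N/N$.
\end{proof}

\section{Proof of the main theorem}\label{Sproof}

In this section $C$ denotes constants that depend neither on the mesh nor on $\gamma$.

\subsection{The integration weights}

\begin{lem}\label{Lweights}
(a) If $\tau_j$ is a node of $I_k$, then $J_j\subset I_k$ and $|t-\tau_j|\le C\delta_k$ for $t\in J_j$. In particular, $w_j\le C\delta_k$.

(b) Let $\omega_j=a_j(t)$ for some $t\in[0,T]$, or $\omega_j=a^*_{ij}$ and $t=\tau_i$. Then $|\omega_j|\le5w_j$, and for every $g$ of bounded variation
\[
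\Big|\sum_j\omega_jg(\tau_j)-\int_0^tg\Big|\le C\sum_k\min\{\delta_k\Var(g;I_k),\ h_kE_k(g)\}.
\]

(c) Let $\tau_i$ be a node of $I_k$, and let $\omega_j=a_{ij}$ or $\omega_j=a^*_{ij}$. Then $\omega_j=w_j\one_{j\le i}$ for the nodes $\tau_j$ of the other intervals, and
\[
\sum_j\frac{(\omega_j-w_j\one_{j\le i})^2}{w_j}\le C\delta_k .
\]
\end{lem}

\begin{proof}
Claim (a) follows from the second inequality in \eqref{K2}, applied to $[-1,s_j]$ and $[-1,s_j)$.

For (b) and (c), the definitions give $\omega_j=w_j$ in the intervals preceding the one that contains $t$, and $\omega_j=0$ in those following it. Rescale the remaining interval to $[-1,1]$. By the exactness of $Q$, the $j$-th Lagrange polynomial is $w_j\sum_{l<N}(l+\frac12)P_l(s_j)P_l$. Hence $a_j(t)=w_jS_t(s_j)$. Adding \eqref{St} to the same formula with $s$ and $t$ interchanged, we get a telescoping sum:
\[
S_t(s)+S_s(t)=1+\tfrac12\big(P_N(t)P_{N-1}(s)+P_N(s)P_{N-1}(t)\big).
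\]
Since $P_N=\varsigma P_{N-1}$ at the nodes,
\[
a^*_{ij}=w_j\big(1-S_{s_j}(s_i)\big)=w_j\big(S_{s_i}(s_j)-\varsigma P_{N-1}(s_i)P_{N-1}(s_j)\big).
\]
In both cases $\omega_j=w_jS(s_j)$ with $S$ as in Lemma \ref{Lkernel}. The preceding intervals correspond to $S=S_1=1$. The claims follow from that lemma by scaling back and summing.
\end{proof}

\subsection{The error estimate}

We prove part (ii). Consider a stationary point with $e\le e_0\le e_1$, where $e_1$ and $C_0$ come from Lemma \ref{Lpoint}. Put
\[
d_j:=z_j-\hat z(\tau_j),\qquad D_j:=F(z_j,u_j)-\hat F(\tau_j).
\]
By \eqref{D1},
\begin{equation}\label{erreq}
d_i=d_0+\sum_jA_{ij}D_j+\epsilon_i,\qquad \epsilon_i:=\sum_jA_{ij}\hat F(\tau_j)-\int_0^{\tau_i}\hat F .
\end{equation}
Let $\epsilon:=\sum_k\min\{\delta_k\Var(\hat F;I_k),\,h_kE_k(\hat F)\}$. Lemma \ref{Lweights}(b) gives $|\epsilon_i|\le C\epsilon$. Since $\delta_k\le\delta_\Gamma$ for the intervals meeting $\Gamma$, we have $\epsilon\le C\E\le C\delta$ in both cases of the theorem.

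\medskip\noindent
{\em Step 1: counting the nodes near $\Gamma$.} We define a set of indices $\mathcal K$ and a number $\eta\le\delta$. In the general case let $\mathcal K:=\{1,\dots,\nu\}$ and $\eta:=\delta$. Under (B1), let $J_j^*$ be the closed convex hull of $J_j\cup\{\tau_j\}$ and put
\[
\mathcal K:=\{j:\ \dist(J_j^*,\Gamma)\le C_0e\},\qquad
\eta:=\max\{\delta_k:\ \dist(I_k,\Gamma)\le C_0e\}.
\]
In both cases the nodes with $j\in\mathcal K$ belong to intervals with $\delta_k\le\eta$. For $j\notin\mathcal K$ the control $\hat u$ is constant on $J_j^*$, and Lemma \ref{Lpoint} gives
\begin{equation}\label{regular}
u_j=\hat u(t),\qquad 0\in\sigma(\hat z(t)+d_j)+N_U(u_j)\qquad\text{for }t\in J_j^* .
\end{equation}

By the same lemma, $|u_j-\hat u(\tau_j)|+|D_j|\le Ce$ unless $\dist(\tau_j,\Gamma)\le C_0e$. These exceptional indices belong to $\mathcal K$. Their cells do not overlap and lie within $C_0e+C\eta$ of $\Gamma$, so their total weight is at most $C(e+\eta)$. As $u_j$ and $D_j$ are bounded, we obtain
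\begin{equation}\label{count}
\sum_jw_j\big(|u_j-\hat u(\tau_j)|+|D_j|+|D_j|^2\big)\le C(e+\eta).
\end{equation}
We shall also use that, for $g$ of bounded variation,
\begin{equation}\label{BV}
\sum_{j\in\mathcal K}\int_{J_j}|g(t)-g(\tau_j)|\,dt\le\int_0^T\Var\big(g;[t-C\eta,t+C\eta]\cap[0,T]\big)\,dt\le C\eta\Var g .
\end{equation}
Together, \eqref{regular}--\eqref{BV} give $\|u^h-\hat u\|_1\le C(e+\eta)$.

\medskip\noindent
{\em Step 2: passing to continuous time.} Define
\[
\tilde z(t):=\hat z(t)+d_j\quad(t\in J_j),\qquad G:=F(\tilde z,u^h)-\hat F,\qquad
z(t):=z_0+\int_0^tF(\tilde z,u^h)\,ds .
\]
Let $t\in J_j$. If $j\in\mathcal K$, then $|G(t)-D_j|\le C\eta+|\hat F(t)-\hat F(\tau_j)|$. If $j\notin\mathcal K$, then by \eqref{regular}
\[
G(t)-D_j=\int_0^1\big[F_z(\hat z(t)+sd_j,u_j)-F_z(\hat z(\tau_j)+sd_j,u_j)\big]d_j\,ds,
\]
so that $|G(t)-D_j|\le C\delta e$. In view of \eqref{BV},
\begin{equation}\label{GD}
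\sum_j\int_{J_j}|G-D_j|\,dt\le C(\eta+\delta e).
\end{equation}

Now let $t\in J_i$, and let $t_i$ be the right endpoint of $J_i$. By \eqref{erreq},
\[
z(t)-\tilde z(t)=\sum_{j\le i}\int_{J_j}(G-D_j)\,ds-\int_t^{t_i}G\,ds+\sum_j\big(w_j\one_{j\le i}-A_{ij}\big)D_j-\epsilon_i .
\]
The first term is estimated by \eqref{GD}. The second is at most $C\eta$ if $i\in\mathcal K$, and at most $C\delta e$ otherwise. To the third we apply Lemma \ref{Lweights}(c) and the Cauchy--Schwarz inequality. The indices $j\notin\mathcal K$ contribute at most $C\sqrt\delta\,e$. The indices $j\in\mathcal K$ contribute only if they belong to the same interval $I_k$ as $\tau_i$, and then $\delta_k\le\eta$. By \eqref{count}, their contribution is at most $C\sqrt{\eta(e+\eta)}$. Finally,
$z(T)-z_{\nu+1}=\sum_j\int_{J_j}(G-D_j)\,ds-\epsilon_{\nu+1}$.
Thus
\begin{equation}\label{R}
\|z-\tilde z\|_\infty+|z(T)-z_{\nu+1}|\le CR,\qquad R:=\epsilon+\eta+\sqrt\delta\,e+\sqrt{\eta e}.
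\end{equation}

\medskip\noindent
{\em Step 3: applying sub-regularity.} Put $r_1:=F(\tilde z,u^h)-F(z,u^h)$ and $r_2:=b(z(0),z(T),\mu)$. For $t\in J_j$ put
\[
r_3(t):=\begin{cases}\sigma(z(t))-\sigma(z_j)&\text{if }j\in\mathcal K,\\ \sigma(z(t))-\sigma(\tilde z(t))&\text{if }j\notin\mathcal K.\end{cases}
\]
By \eqref{D2} and \eqref{regular}, $r\in\Phi(z,\mu,u^h)$. We have $z(0)=z_0$, and $|\tilde z-z_j|\le C\eta$ on $J_j$ for $j\in\mathcal K$. Hence \eqref{R} gives $\|r\|\le CR\le C\sqrt\delta$. Also
\[
\|z-\hat z\|_\infty+|\mu-\hat\mu|+\|u^h-\hat u\|_1\le C(e+\sqrt\delta).
\]
For small $e_0$ and $\delta_0$ we may therefore apply (A3). Since $d_j=\tilde z-\hat z$ on $J_j$, it yields, together with \eqref{R},
\[
e+d^*(u^h,\hat u)\le C\big(\epsilon+\eta+\sqrt\delta\,e+\sqrt{\eta e}\big).
\]
The last two terms are absorbed by decreasing $\delta_0$ and using Young's inequality:
\begin{equation}\label{final}
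e+d^*(u^h,\hat u)\le C_1(\epsilon+\eta),
\end{equation}
where $C_1$ does not depend on $\gamma$. In particular, the left-hand side is at most $C\delta$.

Under (B1) we also have $\eta\le\delta_\Gamma+\gamma C_0e$. Choosing $\gamma:=1/(2C_0C_1)$, we absorb the last term in \eqref{final}. In both cases we arrive at $e+\eta+d^*(u^h,\hat u)\le C\E$, which also bounds $\|u^h-\hat u\|_1$. By \eqref{xh}, Lemma \ref{Lweights}(b) and \eqref{count},
\[
\|x^h-\hat x\|_\infty\le|d_0|+5\sum_jw_j|D_j|+C\epsilon\le C\E .
\]
This proves \eqref{main}. Under (B1) the cells with $j\in\mathcal K$ lie within $C_0e+C\eta\le C\E$ of $\Gamma$, and $u^h=\hat u$ on all other cells by \eqref{regular}. Part (ii) is proved.

\subsection{Existence of discrete minimizers}\label{SSexist}

We prove part (i). By Lemma \ref{Lweights}(a) and (c),
\begin{equation}\label{triang}
\sum_j|a_{ij}-w_j\one_{j<i}|+\sum_j|w_j-a^*_{ij}-w_j\one_{j>i}|\le C\sqrt\delta,\qquad i=1,\dots,\nu .
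\end{equation}
Given $x_0$ and $u_j\in U$, consider the map $(x_j)\mapsto(x_j^+)$ defined recursively by
\[
x_i^+=x_0+\sum_{j<i}w_jf(x_j^+,u_j)+\sum_j(a_{ij}-w_j\one_{j<i})f(x_j,u_j).
\]
By \eqref{triang} and the discrete Gr\"onwall inequality, its Lipschitz constant in the maximum norm is at most $C\sqrt\delta$. For small $\delta$ the collocation equations thus have a unique solution, bounded by $C(1+|x_0|)$. The same argument applies to the linearized equations, so this solution is a $C^1$ function of $(x_0,u_1,\dots,u_\nu)$. Applied backward, it shows that the adjoint equations
\[
\lambda_i=\lambda_{\nu+1}+\sum_j(w_j-a^*_{ij})\nabla_xH(z_j,u_j)
\]
have a unique solution, bounded by $C|\lambda_{\nu+1}|$.

Consider any sequence of meshes with $\delta\to0$, omitting the sequence index. Suppose that $x_0$ converges and that $u^h\to\bar u$ weakly. By \eqref{triang}, the step function $\tilde x$ equal to $x_j$ on $J_j$ satisfies
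\[
\tilde x(t)=x_0+\int_0^tf(\tilde x,u^h)\,ds+O(\sqrt\delta).
\]
Since $f$ is affine in $u$, the Arzel\`a--Ascoli theorem shows that the nodal states, including $x_{\nu+1}$, converge uniformly to the trajectory of $\bar u$. If $\lambda_{\nu+1}$ converges too, the same reasoning applies to the adjoint variables.

In particular, the data $x_0=\hat x(0)$, $u_j=\hat u(\tau_j)$ produce discrete states converging to $\hat x$. Their constraint violation $\vartheta:=|\psi(x_0,x_{\nu+1})|$ tends to zero. Put $K:=(\vartheta+\delta)^{-1/2}$, so that $K\to\infty$ and $K\vartheta\to0$. Minimize
\begin{equation}\label{pen}
\varphi(x_0,x_{\nu+1})+K|\psi(x_0,x_{\nu+1})|
\end{equation}
over the compact set of discrete processes with $|x_j-\hat x(\tau_j)|\le\varrho$ for all $j$, and choose an arbitrary minimizer on each mesh. The minimal value is at most $\varphi(\hat x(0),\hat x(T))+o(1)$. Every limit of these minimizers therefore satisfies \eqref{dyn}, lies within $\varrho$ of $\hat x$, and costs no more than $(\hat x,\hat u)$. By (A2), the states converge uniformly to $\hat x$ and $u^h\to\hat u$ weakly. The restrictions involving $\varrho$ are thus eventually inactive.

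The first order conditions for \eqref{pen} now provide $\mu$ and $\lambda_j$ that satisfy \eqref{D1}--\eqref{D2}, except possibly for the equation $\psi=0$. Moreover, $|\mu|=K$ if $\psi\ne0$. The inclusions in \eqref{D2} imply
\[
\sum_j\int_{J_j}\langle\sigma(z_j),v(t)-u^h(t)\rangle\,dt\ge0\qquad\text{for all }v\in\U,
\]
and this inequality passes to the limit whenever the $z_j$ converge uniformly.

Suppose that $|\mu|\to\infty$ along a subsequence. Divide $\mu$ and $\lambda_j$ by $|\mu|$ and pass to a limit $(\lambda^\circ,\mu^\circ)$ with $|\mu^\circ|=1$. This pair satisfies the Pontryagin system at $(\hat x,\hat u)$ with $\varphi$ replaced by zero. Since $N_U(\hat u(t))$ is a convex cone, $(\hat\lambda+s\lambda^\circ,\hat\mu+s\mu^\circ)$ gives a zero of $\Phi$ for every $s>0$. For small $s$ this contradicts (A3).

Hence $\mu$ is bounded, and eventually $|\mu|<K$ and $\psi=0$. Any limit of the discrete multipliers gives a zero of $\Phi$ at $(\hat x,\hat u)$, and so do its convex combinations with $(\hat\lambda,\hat\mu)$. By (A3) the limit equals $(\hat\lambda,\hat\mu)$. Thus $e\to0$.

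The sequence of meshes and the minimizers were arbitrary. So, for all sufficiently small $\delta$, every minimizer of \eqref{pen} is feasible for $\mathcal P^h$, satisfies the additional restrictions strictly, and is a stationary point with $e\le e_0$. Because they are feasible, these minimizers are exactly the solutions of the restricted problem in (i). This completes the proof of Theorem \ref{Tmain}. \qed

\end{document}
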